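\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\def\demo{\noindent{\bf Proof. }}
\def\HH{\mathcal{H}}
\def\HT{\widetilde{\mathcal{H}}}
\def\CC{\mathcal{C}}
\def\fp{\mathfrak{p}}

\begin{document}

\begin{center}
{\Large\sc The gradient ideal of the Hankel determinant}
\footnotetext{2020 {\it Mathematics Subject Classification}: 13C40, 14M12, 15B05.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Mostafazadehfard and Simis proved that the minimal primary component of the gradient ideal of a generic Hankel determinant is the ideal of submaximal minors. We give a short proof which uses only division of polynomials, linear algebra and the classical fact that the latter ideal is prime. As a complement, the same computation identifies the quotient of the two ideals and shows that the gradient ideal has exactly one embedded prime when the matrix has size at least three, as those authors conjectured.
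\end{abstract}

\section{Introduction}

The partial derivatives of the determinant of a generic matrix are its cofactors. For the generic $m\times m$ Hankel matrix $\HH$ they are only the $2m-1$ sums of cofactors along the antidiagonals. The gradient ideal $J$, which defines the base scheme of the polar map of $\det\HH$, is then in general smaller than the ideal $P$ of $(m-1)$-minors. The main theorem of Mostafazadehfard and Simis \cite[Theorem 3.13]{MS} says that the two differ only in embedded components: $P$ is the minimal primary component of $J$.

Their proof has two separate parts. The equality $\sqrt J=P$ is obtained by writing the derivatives in terms of the maximal minors of a rectangular Hankel matrix, followed by an induction on the poset of these minors by means of Pl\"ucker relations. The equality $J_P=P_P$ is obtained by comparing multiplicities. This involves the Eagon--Northcott complex, the Huneke--Miller formula and a count of monomials outside a subideal of an initial ideal of $J$.

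Other work bears on the statement. Cunha, Mostafazadehfard, Ramos and Simis \cite{CMRS} showed that $J$ is a reduction of $P$, and used the cofactor matrix to find the minimal primes of the gradient ideals of degenerations of $\HH$. Geometrically, $\sqrt J=P$ is a case of the classical description of the singular locus of a secant variety of a rational normal curve (see \cite[Section 1.3]{IK}). Over $\mathbb C$, the equality $J_P=P_P$ can also be deduced from Brogan's local product structure for these varieties, which comes from a nonlinear change of coordinates (\cite[Lemma 3.1]{Brogan}; see also \cite[Theorem 2.3(i)]{Lin}).

Here both equalities come from one observation. Modulo $J$, the generating polynomial $A(s,t)$ of the cofactors is divisible by $(s-t)^2$, and the coefficient matrix of the quotient is annihilated by the $(m+2)\times(m-2)$ Hankel matrix. The argument needs no Pl\"ucker relations, resolutions, initial ideals, multiplicities or changes of coordinates, nor even the codimension of $J$ or of $P$. Encoding the adjugate of a Hankel matrix by a polynomial in two variables is a classical device from the theory of Bezoutians and Christoffel--Darboux kernels (see \cite{HR}). For $m=3$ the observation amounts to the relations found in the proof of \cite[Proposition 3.20(a)]{MS}.

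\medskip

The paper is arranged as follows.

Section 2 sets the notation and records a cancellation rule for polynomials. Section 3 proves the theorem.

Section 4 is a complement, on which that proof does not depend. With the help of two standard resolutions we show that $J:P=I_{m-2}(\HH)$ and that this ideal is the only embedded prime of $R/J$. These assertions were conjectured in \cite[Conjecture 3.15 with $i=0$, and Corollary 3.16(i)]{MS}, and the set of associated primes is still recorded as unknown in \cite{CMRS}. Statements of \cite{MS} are numbered as in its arXiv version.

\section{Preliminaries}

\subsection{Hankel matrices and their cofactors}

Let $k$ be a field of characteristic zero, let $m\geq 2$ and set $R=k[x_0,\ldots,x_{2m-2}]$. The ideal of $r$-minors of a matrix is denoted by $I_r(\,\cdot\,)$. Put
$$
\HH=(x_{i+j})_{0\leq i,j\leq m-1},\qquad f=\det\HH,\qquad
J=\Bigl(\frac{\partial f}{\partial x_0},\ldots,\frac{\partial f}{\partial x_{2m-2}}\Bigr),\qquad P=I_{m-1}(\HH).
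$$
The ideal $P$ is prime \cite[Proposition 4.3]{Eis}. This is the only result quoted in the proof of the main theorem, and it is quoted in \cite{MS} as well.

The adjugate $(a_{ij})_{0\leq i,j\leq m-1}$ of $\HH$ is symmetric and its entries generate $P$. The chain rule and the Laplace expansion give
\begin{equation}\label{basic}
\frac{\partial f}{\partial x_l}=\sum_{i+j=l}a_{ij},
\qquad\qquad
\HH\cdot(a_{ij})=f\cdot{\rm Id}.
\end{equation}
In particular $J\subset P$. Also $f\in J$, by Euler's formula.

If $m=2$ then $J=P=(x_0,x_1,x_2)$, so from now on we take $m\geq 3$. We will use a second Hankel matrix in the same variables, of size $(m+2)\times(m-2)$:
$$
\HT=(x_{i+j})_{0\leq i\leq m+1,\ 0\leq j\leq m-3}.
$$
For a column vector $c$ of length $m-2$ one has
\begin{equation}\label{shift}
\HT c=0\quad\Longrightarrow\quad
\HH\begin{pmatrix}c\\0\\0\end{pmatrix}=
\HH\begin{pmatrix}0\\c\\0\end{pmatrix}=
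\HH\begin{pmatrix}0\\0\\c\end{pmatrix}=0,
\end{equation}
because each of the three products consists of $m$ consecutive entries of $\HT c$.

\subsection{A cancellation rule}

\begin{Lemma}\label{cancel}
Let $S$ be a commutative ring and let $L\colon S[s,t]\to S[t]$ be an $S[t]$-linear map with $L(s^i)\in S$ for all $i\geq 0$. Let $G\in S[s,t]$ have degree less than $n$ in $t$. If $L\bigl(s^i(s-t)G\bigr)=0$ for $0\leq i<n$, then $L(s^iG)=0$ for $0\leq i\leq n$.
\end{Lemma}
\demo
Each $g_i:=L(s^iG)\in S[t]$ has degree less than $n$. The hypothesis reads $g_{i+1}=tg_i$ for $0\leq i<n$, so $g_i=t^ig_0$ for $0\leq i\leq n$. The degree bound on $g_n=t^ng_0$ forces $g_0=0$.
\qed

\section{Hankel matrices. I: the minimal component}

Set $S=R/J$. Elements of $R$ and their residues in $S$ are denoted by the same letters. Consider
$$
A(s,t):=\sum_{i,j=0}^{m-1}a_{ij}\,s^it^j\ \in S[s,t].
$$

\begin{Proposition}\label{key}
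There is a matrix $\CC=(c_{jl})_{0\leq j,l\leq m-3}$ over $S$ such that:
\begin{enumerate}
\item[{\rm (a)}] $A=(s-t)^2\,C$, where $C=\sum_{j,l}c_{jl}\,s^jt^l$.
\item[{\rm (b)}] $\HT\,\CC=0$.
\end{enumerate}
\end{Proposition}
\demo
(a) By the first formula in (\ref{basic}), $A(t,t)=0$. Differentiating this identity and using the symmetry of $A$ gives $2\,\frac{\partial A}{\partial s}(t,t)=0$. The remainder of $A\in S[t][s]$ on division by $(s-t)^2$ is
$$
A(t,t)+(s-t)\,\frac{\partial A}{\partial s}(t,t)=0,
$$
so $A=(s-t)^2C$ for some $C\in S[s,t]$. As $(s-t)^2$ is monic of degree $2$ in each variable, $C$ has degree at most $m-3$ in each.

(b) Define an $S[t]$-linear map $L\colon S[s,t]\to S[t]$ by $L(s^i)=x_i$ for $i\leq 2m-2$ and $L(s^i)=0$ otherwise. Since $f\in J$, the second formula in (\ref{basic}) yields
$$
L\bigl(s^i(s-t)^2C\bigr)=L(s^iA)=\sum_{j,l}x_{i+j}\,a_{jl}\,t^l=f\,t^i=0\qquad(0\leq i<m).
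$$
Apply Lemma~\ref{cancel} twice, first with $G=(s-t)C$ and $n=m$, then with $G=C$ and $n=m+1$. The result is
$$
0=L(s^iC)=\sum_l\Bigl(\sum_j x_{i+j}\,c_{jl}\Bigr)t^l\qquad(0\leq i\leq m+1),
$$
which says that $\HT\,\CC=0$.
\qed

\begin{Theorem}\label{main}{\rm (\cite[Theorem 3.13]{MS})}
The ideal $P$ is the minimal primary component of $J$; that is, $\sqrt J=P$ and $JR_P\cap R=P$.
\end{Theorem}
\demo
Let $\fp\supset J$ be a prime and work over the fraction field of $R/\fp$. Suppose that $P\not\subset\fp$. Then $A\neq 0$, so by Proposition~\ref{key} the matrix $\CC$ has a nonzero column $c$, and $\HT c=0$. The three shifts of $c$ in (\ref{shift}) are linearly independent, since their first nonzero entries are in different positions. Thus $\HH$ has rank at most $m-3$ and all its $(m-1)$-minors vanish, a contradiction. Hence every prime containing $J$ contains $P$. As $P$ is a prime containing $J$, we get $\sqrt J=P$.

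Next let $\delta\in R$ be the determinant of the first $m-2$ rows of $\HT$. By Cramer's rule, Proposition~\ref{key}(b) gives $\delta\,\CC=0$ over $S$. Hence $\delta A=0$, that is,
$$
\delta P\subset J.
$$
The form $\delta$ has degree $m-2$ and is nonzero, as it contains the term $\pm x_{m-3}^{m-2}$. Since $P$ is generated in degree $m-1$, one has $\delta\notin P$. Therefore $JR_P=PR_P$, which contracts to $P$.
\qed

\begin{Example}\rm
For $m=3$ one has $J=(a_{00},\,a_{01},\,a_{11}+2a_{02},\,a_{12},\,a_{22})$. Modulo $J$,
$$
A=a_{02}s^2+a_{11}st+a_{02}t^2=a_{02}\,(s-t)^2 .
$$
Thus $\CC$ has the single entry $a_{02}=x_1x_3-x_2^2$, and $\HT$ is the column of the five variables. Proposition~\ref{key}(b) says that $x_i\,a_{02}\in J$ for $0\leq i\leq 4$.
\end{Example}

\begin{Remark}\rm
The only integers inverted above are $2$, in Proposition~\ref{key}(a), and $m$, in Euler's formula. The argument therefore applies whenever the characteristic of $k$ does not divide $2m$.
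\end{Remark}

\section{Hankel matrices. II: the embedded prime}

Proposition~\ref{key} contains more than was needed for Theorem~\ref{main}: it presents the module $P/J$. Set $Q=I_{m-2}(\HH)$. In this section only, we use the following known results.

\begin{enumerate}
\item[(i)] The ideals $P$ and $Q$ are prime of heights $3$ and $5$ \cite[Proposition 4.3]{Eis}, and $Q=I_{m-2}(\HT)$ \cite[Lemme 2.3]{GP}.
\item[(ii)] Let $X$ be a symmetric $m\times m$ matrix over $R$ such that $I_{m-1}(X)$ has grade $3$, and let $Y=(y_{ij})$ be its adjugate. Then the syzygies of the elements $y_{ij}=y_{ji}$ are generated by the relations $(XY)_{il}=0$ and $(XY)_{ii}=(XY)_{ll}$, for $i\neq l$ \cite[Theorem 3.1]{Joz}.
\item[(iii)] Let $\varphi\colon R^p\to R^q$, with $p\geq q$, be such that $I_q(\varphi)$ has grade $p-q+1$. For $1\leq r\leq p-q+1$, the module $\Sym^r(\coker\varphi)$ has a free resolution of length $p-q+1$ \cite[Theorem A2.10]{Eisbook}.
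\end{enumerate}

Let $M$ be the cokernel of the transpose of $\HT$. It has generators $e_0,\ldots,e_{m-3}$ and relations $\sum_jx_{i+j}e_j=0$, for $0\leq i\leq m+1$.

\begin{Proposition}\label{quotient}
There is an isomorphism of $R$-modules $P/J\simeq\Sym^2(M)$.
\end{Proposition}
\demo
The module $N:=\Sym^2(M)$ is generated by the entries of the symmetric matrix $\mathcal E=(e_je_l)$, with defining relations $\HT\,\mathcal E=0$. We will use that the monic polynomial $(s-t)^2$ is a nonzerodivisor on $V[s,t]$ for every $R$-module $V$.

Since $A=(s-t)^2C$ is symmetric and vanishes modulo $P$, the same holds for $C$. By Proposition~\ref{key}(b), the assignment $e_je_l\mapsto c_{jl}$ then defines a map $\alpha\colon N\to P/J$. It is surjective by Proposition~\ref{key}(a).

In the other direction, put $E=\sum_{j,l}e_je_l\,s^jt^l\in N[s,t]$ and write
$$
(s-t)^2E=\sum_{i,j=0}^{m-1}b_{ij}\,s^it^j .
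$$
The matrix $(b_{ij})$ is symmetric, and its columns are integer combinations of shifts of the columns of $\mathcal E$. Hence $\HH\cdot(b_{ij})=0$ by (\ref{shift}). By (i) and (ii), $a_{ij}\mapsto b_{ij}$ defines a map $P\to N$. Setting $s=t$ shows that $\sum_{i+j=l}b_{ij}=0$ for every $l$, so this map induces $\beta\colon P/J\to N$.

Applying $\beta$ to the coefficients of $A=(s-t)^2C$ gives $(s-t)^2E=(s-t)^2\beta(C)$. Thus $\beta(c_{jl})=e_je_l$, so $\beta\alpha$ is the identity and $\alpha$ is injective.
\qed

\begin{Corollary}\label{embedded}
One has $J:P=Q$ and $\Ass(R/J)=\{P,Q\}$.
\end{Corollary}
\demo
By (i), the support of $M$ is $V(Q)$, and by Nakayama's lemma so is the support of $\Sym^2(M)\simeq P/J$. In particular $J:P\subset Q$. Conversely, $\HT\,\CC=0$ and Cramer's rule show that every maximal minor of $\HT$ annihilates $\CC$, hence $P/J$. Therefore $J:P=Q$.

By (iii), with $p=m+2$, $q=m-2$ and $r=2$, the module $P/J$ has projective dimension at most $5$. By the Auslander--Buchsbaum formula its associated primes have height at most $5$. They contain $Q$, so $\Ass(P/J)=\{Q\}$. The exact sequence
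$$
0\to P/J\to R/J\to R/P\to 0
$$
now gives $\{Q\}\subset\Ass(R/J)\subset\{P,Q\}$. Finally, $P$ is associated because it is the minimal prime of $J$.
\qed

\begin{Remark}\rm
The full statement of \cite[Conjecture 3.15]{MS} is that $JP^i:P^{i+1}=I_{m-2-i}(\HH)$ for $0\leq i\leq m-2$. Corollary~\ref{embedded} settles the case $i=0$; the other cases are not addressed here.
\end{Remark}

\end{document}
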